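\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Qm}{\mathbb Q}
\newcommand{\Fil}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\D}{\mathrm D}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ex}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The distance to $L^\infty$ in martingale BMO]{The distance to $L^\infty$ in martingale BMO:\\ jumps and all}
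\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the distance from a BMO martingale to the bounded martingales in any filtration satisfying the usual conditions. For the norm dual to the maximal $H^1$ norm, it equals the best exponent in a John--Nirenberg inequality in which the logarithm of the inverse probability of an event is replaced by a quantity that we call its depth. This extends the theorem of Garnett and Jones to filtrations with arbitrary jumps, where its classical form is false, and describes the closure of $L^\infty$ in terms of Hellinger processes. In continuous filtrations, we show that the estimates of Varopoulos and \'Emery can be replaced by an identity, for every $\BMO_p$ norm. In particular, we obtain a Helson--Szeg\H o theorem for martingale weights with the exact threshold.
\end{abstract}

\maketitle

\section{Introduction}

Functions of bounded mean oscillation were introduced in 1961 by John and Nirenberg \cite{JN}, who proved that they have exponential tails on every cube. The rate of decay of these tails is unaffected by the addition of a bounded function, so it bounds the distance to $L^\infty$ from below. On the circle, a converse follows by comparing the theorem of Helson and Szeg\H o \cite{HS} with that of Hunt, Muckenhoupt and Wheeden \cite{HMW}. In $\mathbb R^d$, the converse is the theorem of Garnett and Jones \cite{GJ}: the distance in BMO from a function to $L^\infty$ is comparable to its John--Nirenberg exponent. Jones \cite{Jo} derived it anew from his factorisation of Muckenhoupt weights, and Uchiyama \cite{Uc} simplified the underlying construction. Among recent extensions, let us mention those of Chen, Duong, Li, Song and Yan \cite{CDLSY} to BMO spaces associated with operators, of Huang, Huang and Zhuo \cite{HHZ} to the distance to BLO, and of Nielsen and \v Siki\'c \cite{NS1,NS2} to rectangles and matrix weights.

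The same question arises for martingales. Given a filtered probability space and a BMO martingale $(f_t)_{t\geq0}$ with terminal value $f$, let $\varepsilon(f)$ be the infimum of the numbers $\varepsilon>0$ for which there is $\lambda_0$ such that
\begin{equation}\label{eq:JN}
\Pm\big(|f-f_\tau|>\lambda\,\big|\,\F_\tau\big)\leq \e^{-\lambda/\varepsilon},\ \text{for all }\lambda\geq\lambda_0\text{ and all stopping times }\tau.
\end{equation}
Dellacherie, Meyer and Yor \cite{DMY} showed that $L^\infty$ is neither closed nor dense in martingale BMO, unless the two spaces coincide. One is thus led to look for its closure, and for the distance to it. When all the martingales of the filtration are continuous, Varopoulos \cite{Va} proved that this distance is comparable to $\varepsilon(f)$. His proof was revisited by \'Emery \cite{Em}, and the result appears in Kazamaki \cite[Chapter 3]{Ka} in the form
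\begin{equation}\label{eq:VE}
\tfrac14\,\varepsilon(f)\leq \dist_{\BMO_1}(f,L^\infty)\leq 4\,\varepsilon(f).
\end{equation}
This distance, and its analogue for martingales with bounded bracket, are closely tied to the integrability of stochastic exponentials, see \cite{Ka}, Schachermayer \cite{Sc} and Delbaen and Tang \cite{DT}. For regular discrete--time filtrations, such as the dyadic one, we refer to Long \cite{Lo}.

These martingale versions of the theorem all use the fact that the conditional probability of an event cannot be multiplied by a large factor in one instant. This excludes the filtration of a Poisson process, most discrete--time filtrations, and the non--homogeneous martingales of harmonic analysis, see Treil \cite{Tr}. In such filtrations, $\varepsilon(f)$ does not control the distance, and we know of no earlier substitute for it, even for the purpose of describing the closure of $L^\infty$.

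A second line of research concerns the constants. On an interval, the best constant in the John--Nirenberg inequality for the $\BMO_p$ norm was found by Korenovskii \cite{Ko} for $p=1$, by Slavin and Vasyunin \cite{SV1} for $p=2$, and by Slavin \cite{Sl} and Slavin and Vasyunin \cite{SV2} for the other values of $p$. As observed in \cite{Sl}, this yields a sharp lower bound for the distance to $L^\infty$. Sharp estimates for BMO martingales were obtained by Os\k ekowski \cite{Os}. To our knowledge, the best constant in the upper bound, which is the constructive half of the theorem, had not been determined.

In this paper, we answer both questions for martingales. We attach to every event a \emph{depth}, namely the least $H^1$ norm of a probability density carried by the event. Our main theorem states that, in every filtration, the distance to $L^\infty$ for the dual norm of $H^1$ is \emph{equal} to the exponent obtained by replacing $\log(1/\Pm)$ with the depth in \eqref{eq:JN}. Up to a factor $8$, this exponent can be read off the Hellinger processes of changes of measure. On trees, it is given, up to the same factor, by an explicit backward recursion. In a continuous filtration, we prove that
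\[
\dist_{\BMO_p}(f,L^\infty)=\Big(\int_0^\infty|x-1|^p\e^{-x}\ud x\Big)^{1/p}\varepsilon(f),\quad 1\leq p<\infty.
\]
Hence both constants in \eqref{eq:VE} can be replaced by $2/\e$, and the distance in $\BMO_2$ is exactly $\varepsilon(f)$.

Section \ref{sec:2} introduces the norms, the depth and a class of increasing processes. Section \ref{sec:3} contains the distance formulas, two counterexamples and the main proofs. Applications are given in Section \ref{sec:4}, and three auxiliary lemmata are proved in the appendices.

\subsection*{Notation}

We write $L^\infty_+$ for the set of bounded non--negative random variables, and we let $\inf\emptyset:=\infty$. The symbol $\ex$ stands for an exponential random variable with mean $1$, and $c_p:=\E[|\ex-1|^p]^{1/p}$, so that $c_1=2/\e$ and $c_2=1$. For a centred integrable random variable $V$, we set $C_V(y):=\E[(V-y)^+]$. Then $C_V(y)\geq(-y)^+$, and Taylor's formula gives, for any convex $\Phi:\mathbb R\longrightarrow\mathbb R$,
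\begin{equation}\label{eq:call}
\E[\Phi(V)]=\Phi(0)+\int_{\mathbb R}\big(C_V(y)-(-y)^+\big)\Phi''(\ud y).
\end{equation}
Note that $C_{\ex-1}(y)=\e^{-1-y}$ for $y\geq-1$, and $C_{\ex-1}(y)=-y$ for $y\leq-1$.

\section{Preliminaries}\label{sec:2}

\subsection{The filtered space}

We fix a probability space $(\Omega,\F,\Pm)$ and a right--continuous, complete filtration $\Fil=(\F_t)_{t\geq0}$ which generates $\F$. The set of $[0,\infty]$--valued stopping times is $\T$, and $\E_\tau$, $\Pm_\tau$ denote conditioning on $\F_\tau$. A real random variable $f\in L^1$ is identified with the c\`adl\`ag martingale $f_t=\E_t[f]$, with $f_{0-}:=0$ and $f_{\infty-}=f_\infty=f$. We put
\[
f^*_\tau:=\sup_{\tau\leq t\leq\infty}|f_t|,\qquad f^*:=f_0^*.
\]
Discrete time is included by letting $\F_t=\F_{\lfloor t\rfloor}$.

\begin{definition}
Let $\gamma\geq1$. The filtration is \emph{$\gamma$--regular} if every $Z\in L^\infty_+$ satisfies $Z_t\leq\gamma Z_{t-}$ for all $t>0$, almost surely. It is \emph{continuous} if all its martingales are continuous, which amounts to being $1$--regular. We set $\kappa_\gamma:=\gamma\log\gamma/(\gamma-1)$ and $\kappa_1:=1$.
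\end{definition}

For an integer $\gamma\geq2$, the $\gamma$--adic filtration of $[0,1)$ with Lebesgue measure is $\gamma$--regular. We assume no regularity unless we say so.

\subsection{BMO norms and the depth of an event}

For $f\in L^1$ and $1\leq p<\infty$, define
\[
\|f\|_{\BMO_p}:=\sup_{\tau\in\T}\big\|\E_\tau[|f-f_{\tau-}|^p]\big\|_\infty^{1/p},\qquad
\|f\|_\star:=\sup\big\{\E[fN],\ N\in L^\infty,\ \E[N^*]\leq1\big\}.
\]
By the John--Nirenberg inequality and the $H^1$--BMO duality, see Dellacherie and Meyer \cite[Chapter VII]{DM}, the norms $\|\cdot\|_{\BMO_p}$ and $\|\cdot\|_\star$ are equivalent, with constants depending on $p$ only. They are finite on the same space BMO. For $f\in\BMO$, we write
\[
\dist_\star(f):=\inf_{u\in L^\infty}\|f-u\|_\star,\qquad \dist_p(f):=\inf_{u\in L^\infty}\|f-u\|_{\BMO_p}.
\]
If $b:=\|f\|_{\BMO_1}$, then $\Delta f_\tau=\E_\tau[f-f_{\tau-}]$ shows that
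\begin{equation}\label{eq:basic}
|f_0|\leq b,\qquad |\Delta f_\tau|\leq b,\qquad \E_\tau[|f-f_\tau|]\leq 2b,\qquad \tau\in\T.
\end{equation}

\begin{definition}
The \emph{depth} of an event $G\in\F$ seen from $\tau\in\T$ is
\[
\D_\tau(G):=\inf\big\{\E[Z^*_\tau],\ Z\in L^\infty_+,\ Z=0\text{ outside }G,\ \E[Z]=1\big\}.
\]
\end{definition}

Smaller events have larger depth. The next lemma, proved in Appendix \ref{app:A}, compares depth and probability.

\begin{lemma}\label{lem:depth}
Let $\tau\in\T$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item For $Z\in L^\infty_+$ and $S_t:=\sup_{\tau\leq s\leq t}Z_s$, we have
\begin{equation}\label{eq:record}
\E[Z_\tau^*]=\E[Z]+\E\bigg[Z\int_{(\tau,\infty)}\frac{\ud S_t}{S_t}\bigg].
\end{equation}
\item If $G\in\F$ and $q:=\|\Pm_\tau(G)\|_\infty$, then $\D_\tau(G)\leq1+\log(1/q)$.
\item If in addition $\Fil$ is $\gamma$--regular, then $\D_\tau(G)\geq1+\kappa_\gamma^{-1}\log(1/q)$.
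\end{enumerate}
\end{lemma}

In a continuous filtration, the depth is therefore $1+\log(1/q)$. In general it can be much smaller, because a jump of $S$ contributes at most $1$ to the integral in \eqref{eq:record}, however unlikely that jump is.

\subsection{A lemma on Carleson processes}

Let $\A$ be the convex set of adapted, right--continuous, non--decreasing processes $(A_t)_{t\in[0,\infty]}$, with $A_{0-}=0$ and with jumps allowed at $0$ and $\infty$, such that
\[
\E_\sigma[A_\infty-A_{\sigma-}]\leq1,\ \text{for every }\sigma\in\T.
\]
In particular $\Delta A_\sigma\leq1$. If $A\in\A$, and if $B$ is adapted and right--continuous with $B_{0-}=0$ and $0\leq\ud B\leq\ud A$, then $B\in\A$. We let $\A_\tau$ consist of the $A\in\A$ which vanish on $[0,\tau)$. The following facts are essentially due to Garsia \cite{Ga}, see also \cite{DM}. Since we need the exact constants, we prove them in Appendix \ref{app:B}.

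\begin{lemma}\label{lem:carleson}
Let $A\in\A$ and $\sigma,\tau\in\T$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item For $N\in L^\infty$, we have $\E\big[\int_{[0,\infty]}|N_t|\ud A_t\big]\leq\E[N^*]$. In particular, $\|A_\infty\|_\star\leq1$.
\item If $U=A_\infty-A_{\sigma-}$ or $U=A_\infty-A_\sigma$, then $\E_\sigma[(U-x)^+]\leq\E_\sigma[U]\,\e^{-x}\leq\e^{-x}$ for $x\geq0$.
\item For $Z\in L^\infty_+$, we have $\sup_{B\in\A_\tau}\E[ZB_\infty]\geq\E[Z^*_\tau]$.
\end{enumerate}
\end{lemma}

\section{The Garnett--Jones theorem in an arbitrary filtration}\label{sec:3}

\subsection{Setting of the problem}

We are looking for an exponent which takes over the role of $\varepsilon(f)$. There are two candidates, one of weak type and one of strong type.

\begin{definition}
Let $f\in\BMO$. We denote by $\delta(f)$ the infimum of the $\varepsilon>0$ for which there is $\lambda_0>0$ such that
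\begin{equation}\label{eq:weak}
\D_\tau\big(\{|f-f_\tau|>\lambda\}\big)\geq\lambda/\varepsilon,\ \text{for all }\lambda\geq\lambda_0\text{ and }\tau\in\T.
\end{equation}
We denote by $\rho(f)$ the infimum of the $\varepsilon>0$ for which there is $C<\infty$ such that
\begin{equation}\label{eq:strong}
\E[Z|f-f_\tau|]\leq C\,\E[Z]+\varepsilon\,\E[Z_\tau^*],\ \text{for all }Z\in L^\infty_+\text{ and }\tau\in\T.
\end{equation}
\end{definition}

Lemma \ref{lem:depth} gives immediately
\begin{equation}\label{eq:compare}
\varepsilon(f)\leq\delta(f)\ \text{in every filtration},\qquad \delta(f)\leq\kappa_\gamma\,\varepsilon(f)\ \text{if $\Fil$ is $\gamma$--regular}.
\end{equation}

\subsection{The distance formulas: statement}

Our main result requires no assumption on the filtration.

\begin{theorem}\label{th:main}
For every $f\in\BMO$, we have $\dist_\star(f)=\delta(f)=\rho(f)$.
\end{theorem}

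\begin{corollary}
A martingale $f\in\BMO$ lies in the closure of $L^\infty$ if and only if
\[
\lim_{\lambda\to\infty}\frac1\lambda\inf_{\tau\in\T}\D_\tau\big(\{|f-f_\tau|>\lambda\}\big)=\infty.
\]
\end{corollary}

In the setting of Varopoulos, the distance can also be computed for all the usual norms.

\begin{theorem}\label{th:cont}
Let $\Fil$ be continuous. For every $f\in\BMO$ and $1\leq p<\infty$, we have
\[
\dist_\star(f)=\varepsilon(f),\qquad \dist_p(f)=c_p\,\varepsilon(f).
\]
\end{theorem}

\subsection{Comparison with earlier results}

\subsubsection{Two counterexamples}

The failure of the classical formula in the presence of jumps is already visible for the Poisson process. Theorem \ref{th:main} gives the exact size of the gap.

\begin{example}
Let $\Fil$ be generated by a standard Poisson process $\Pi$, and let $f:=\Pi_1$. Then $\varepsilon(f)=0$ and $\dist_\star(f)=1$.

Indeed, given $\F_\tau$, the variable $f-f_\tau$ is a centred Poisson variable with parameter at most $1$, so that $\varepsilon(f)=0$. Next, let $Z$ be the normalised indicator of $\{\Pi_1\geq k\}$. The martingale $Z_t$ increases only at the first $k$ jumps of $\Pi$, so \eqref{eq:record} yields $\D_0(\{\Pi_1\geq k\})\leq k+1$. Hence $\delta(f)\geq1$. Finally, cut $(0,1]$ into $m$ equal intervals, and let $A$ count the jumps of $\Pi$ in $(0,1]$ which are not the first of their interval. Then $0\leq f-A_\infty\leq m$ and $\E_\sigma[A_\infty-A_{\sigma-}]\leq1+2/m$. By Lemma \ref{lem:carleson}(i), $\dist_\star(f)\leq1+2/m$ for every $m$.
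\end{example}

One could hope to repair the classical formula by adding a term which measures the jumps of $f$. This is not possible: the distance is not even determined by the process $(f_t)_{t\geq0}$.

\begin{example}
Let $\Fil'$ be generated by a Brownian motion $W$. For $k\geq1$, let $\zeta_k\in\{0,1\}$ be a function of $W_{2k-1}-W_{2k-2}$ with $\Pm(\zeta_k=1)=1/(k+1)$, and let $\chi_k$ be the sign of $W_{2k}-W_{2k-1}$. Put
\[
f:=\sum_{k\geq1}\zeta_1\cdots\zeta_k\,\chi_k.
\]
Define a smaller filtration $\Fil$ by $\F_t:=\F'_{2k-2}$ for $t\in[2k-2,2k-1)$, $k\geq1$, and $\F_t:=\F'_t$ otherwise. The $\Fil'$--martingale closed by $f$ is continuous, and constant on each interval $[2k-2,2k-1]$. It is thus also the $\Fil$--martingale closed by $f$. On $\{2k-2\leq\tau<2k\}$, the inequality $|f-f_\tau|\geq m+2$ forces $\zeta_{k+1}=\dots=\zeta_{k+m}=1$, an event of conditional probability at most $1/m!$. Therefore $f\in\BMO$ and $\varepsilon(f)=0$ in both filtrations. By Theorem \ref{th:cont}, $f$ is in the closure of $L^\infty$ for $\Fil'$.

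Now work in $\Fil$. We have $f_0=0$, and $f=n$ on $G_n:=\{\zeta_k=\chi_k=1\text{ for }k\leq n,\ \zeta_{n+1}=0\}$. The martingale $\Pm_t(G_n)$ jumps only at the times $1,3,\dots,2n+1$. It is continuous and at most doubles on each interval $[2k-1,2k]$ with $k\leq n$, and it is constant elsewhere. By \eqref{eq:record}, $\D_0(G_n)\leq n+2+n\log2$. Consequently $\dist_\star(f)\geq1/(1+\log2)$ for $\Fil$.
\end{example}

\subsubsection{Related work}

The plan of our construction goes back to Garnett and Jones \cite{GJ} and Varopoulos \cite{Va}. One stops the martingale each time it has moved by a large amount, and one replaces the indicators of the resulting nested events by random variables of small oscillation, which we call ramps. In a regular setting, ramps can be built from the logarithm of a maximal function, in the spirit of Coifman and Rochberg \cite{CR}. In our setting this logarithm may have unbounded jumps, and we obtain the ramps from the depth by a separation argument. To lose nothing in the constant, we attach each increment of $f$ to the ramp of the \emph{next} stage, and we cut off the bottom of every ramp. Seen from any stopping time, only one ramp then matters.

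The constant $c_p$ is the John--Nirenberg constant of an interval found in \cite{Ko,Sl,SV1,SV2}, and the inequality $\dist_p(f)\geq c_p\varepsilon(f)$ is the martingale counterpart of the lower bound in \cite{Sl}. We give a short direct proof of it. The new part of Theorem \ref{th:cont} is that equality holds for every $f$. We do not claim such an equality for the BMO space of an interval or of $\mathbb R^d$.

\subsection{Construction of the ramps}

\begin{lemma}\label{lem:ramp}
Let $\tau\leq T$ be stopping times, and let $K\geq1$ and $\ell>0$ satisfy $\D_\tau(\{T<\infty\})\geq K+\ell+1$. Then there is a sequence $(B^n)_{n\geq1}$ in $\A$ such that
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item $B^n$ vanishes on $[0,\tau]$, is constant on $[T,\infty]$, and is bounded by $\ell$,
\item $\E_\tau[(B^n_\infty)^p]\leq\Gamma(p+1)\,\e^{-K}\one_{\{\tau<\infty\}}$ for every $p\geq1$,
\item $B^n_\infty$ converges to $\ell$ in probability on $\{T<\infty\}$.
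\end{enumerate}
\end{lemma}

\begin{proof}
Set $G:=\{T<\infty\}$ and $L:=K+\ell+1$, and consider the convex set
\[
\mathcal C:=\{X\in L^1,\ X\leq A_\infty\text{ for some }A\in\A_\tau\}.
\]
We claim that $L\one_G$ belongs to the closure of $\mathcal C$ in $L^1$. Otherwise, the Hahn--Banach theorem provides $Z\in L^\infty$ with $\sup_{X\in\mathcal C}\E[ZX]<L\,\E[Z\one_G]$. As $\mathcal C$ contains all non--positive integrable variables, we have $Z\geq0$. Lemma \ref{lem:carleson}(iii) then gives
\[
\E[(Z\one_G)^*_\tau]\leq\E[Z^*_\tau]<L\,\E[Z\one_G],
\]
which contradicts $\D_\tau(G)\geq L$.

We can thus find $A^n\in\A_\tau$ and $X^n\leq A^n_\infty$ such that $X^n\longrightarrow L\one_G$ in $L^1$. Define
\[
B^n_t:=\min\big\{(A^n_{t\wedge T}-K)^+,\ell\big\}.
\]
Since $0\leq\ud B^n\leq\ud A^n$, we have $B^n\in\A$. Since $A^n_\tau=\Delta A^n_\tau\leq1\leq K$, property (i) holds. By Lemma \ref{lem:carleson}(ii), $\E_\tau[(B^n_\infty-x)^+]\leq\e^{-K-x}$ for $x\geq0$. Taking $x=0$ gives (ii) for $p=1$, and integrating against $p(p-1)x^{p-2}\ud x$ gives it for $p>1$. Finally,
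\[
A^n_T\geq\E_T[A^n_\infty]-1\geq\E_T[X^n]-1.
\]
As $G\in\F_T$, the right--hand side converges in $L^1$ to $L\one_G-1$, which equals $K+\ell$ on $G$. This proves (iii).
\end{proof}

\subsection{Proof of the general distance formula}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We show that $\delta(f)\leq\rho(f)\leq\dist_\star(f)\leq\delta(f)$. We may assume that $b:=\|f\|_{\BMO_1}>0$.

\emph{Step 1: the first two inequalities.} Suppose that \eqref{eq:strong} holds. If $Z\in L^\infty_+$ has mean $1$ and vanishes outside $\{|f-f_\tau|>\lambda\}$, then $\E[Z^*_\tau]\geq(\lambda-C)/\varepsilon$. Hence $\delta(f)\leq\rho(f)$.

Now write $f=u+g$ with $u\in L^\infty$. Given $Z\in L^\infty_+$ and $\tau\in\T$, let $N:=Z\operatorname{sgn}(g-g_\tau)$. Then $|N_t|\leq Z_t$, so the martingale $(N_t-N_{t\wedge\tau})_{t\geq0}$ is bounded in absolute value by $Z^*_\tau+Z_\tau$. It follows that
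\[
\E[Z|g-g_\tau|]=\E[g(N-N_\tau)]\leq\|g\|_\star\big(\E[Z^*_\tau]+\E[Z]\big).
\]
Thus \eqref{eq:strong} holds for any $\varepsilon\geq\|g\|_\star$, with $C=2\|u\|_\infty+\|g\|_\star$. This gives $\rho(f)\leq\dist_\star(f)$.

\emph{Step 2: the stopping times.} Fix $\theta>\varepsilon>\delta(f)$ and $K\geq1$, and let $\lambda_0$ be as in \eqref{eq:weak}. Choose $\lambda\geq\lambda_0+5b$ so large that
\[
\ell:=\frac{\lambda-5b}{\varepsilon}-K-2>0,\qquad\text{and}\qquad\lambda+b\leq\theta\ell.
\]
Define $T_0:=0$, $\xi_0:=0$ and, for $k\geq1$,
\[
T_k:=\inf\{t>T_{k-1},\ |f_t-f_{T_{k-1}}|>\lambda\},\qquad \xi_k:=(f_{T_k}-f_{T_{k-1}})\one_{\{T_k<\infty\}}.
\]
By \eqref{eq:basic} and Doob's maximal inequality,
\begin{equation}\label{eq:sparse}
|\xi_k|\leq\lambda+b\leq\theta\ell,\qquad \Pm_{T_k}(T_{k+1}<\infty)\leq 2b/\lambda\leq1/2.
\end{equation}
In particular, only finitely many $T_k$ are finite, almost surely, and
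\begin{equation}\label{eq:sum}
\Big|f-\sum_{k\geq1}\xi_k\Big|\leq\lambda+b.
\end{equation}

We claim that
\begin{equation}\label{eq:deep}
\D_{T_k}(\{T_{k+1}<\infty\})\geq K+\ell+1.
\end{equation}
Write $\tau:=T_k$ and $T:=T_{k+1}$, and let $Z\in L^\infty_+$ have mean $1$ and vanish on $\{T=\infty\}$. The event $G:=\{|f-f_T|\leq4b\}$ satisfies $\Pm_T(G)\geq1/2$ by \eqref{eq:basic}. Put $Z':=Z_T\one_G/\Pm_T(G)$. Then $Z'_t=Z_t$ for $t\leq T$, and $Z'_t\leq2Z_T$ for $t\geq T$. Therefore $\E[Z']=1$ and $(Z')^*_\tau\leq Z^*_\tau+Z_T$. Moreover, $Z'$ vanishes outside $\{T<\infty\}\cap G$, and on this event $|f-f_\tau|>\lambda-5b$. By \eqref{eq:weak}, we obtain $\E[Z^*_\tau]+1\geq(\lambda-5b)/\varepsilon$, which is \eqref{eq:deep}.

\emph{Step 3: summing the ramps.} For $k\geq1$, let $(B^{k,n})_{n\geq1}$ be given by Lemma \ref{lem:ramp} for the pair $(T_k,T_{k+1})$, and let $B^{0,n}:=0$. Define
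\[
B^n:=\sum_{k\geq1}B^{k,n},\qquad g^n:=\sum_{k\geq1}\frac{\xi_k}{\ell}B^{k,n}_\infty.
\]
Let $\sigma\in\T$ and $k>j\geq0$. By Lemma \ref{lem:ramp}(ii) and \eqref{eq:sparse},
\begin{equation}\label{eq:future}
\E_\sigma[(B^{k,n}_\infty)^p]\leq\Gamma(p+1)\,\e^{-K}\,2^{-(k-j-1)},\ \text{on }\{\sigma\leq T_{j+1}\}.
\end{equation}
The events $H_0:=\{\sigma\leq T_1\}$ and $H_j:=\{T_j<\sigma\leq T_{j+1}\}$, $j\geq1$, belong to $\F_\sigma$ and partition $\Omega$ up to a null set. On $H_j$, the ramps of index $k<j$ do not contribute to $B^n_\infty-B^n_{\sigma-}$, and the ramp of index $j$ contributes at most $1$ in conditional mean. With \eqref{eq:future} for $p=1$, we get
\[
\E_\sigma[B^n_\infty-B^n_{\sigma-}]\leq1+2\e^{-K}.
\]
The process $\xi_kB^{k,n}$ is adapted, because $B^{k,n}$ vanishes on $[0,T_k]$. By optional projection and Lemma \ref{lem:carleson}(i), we deduce that for every $N\in L^\infty$
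\begin{equation}\label{eq:gn}
\E[g^nN]=\sum_{k\geq1}\E\bigg[\frac{\xi_k}{\ell}\int_{[0,\infty]}N_t\,\ud B^{k,n}_t\bigg]\leq\theta\,\E\bigg[\int_{[0,\infty]}|N_t|\,\ud B^n_t\bigg]\leq\theta(1+2\e^{-K})\,\E[N^*].
\end{equation}

\emph{Step 4: passing to the limit.} Along a diagonal subsequence, $B^{k,n}_\infty/\ell$ converges weakly in $L^2$, for every $k$, to some $R_k$ with values in $[0,1]$. By Lemma \ref{lem:ramp}(iii), $R_k=1$ on $\{T_{k+1}<\infty\}$. Since $\E[|\xi_k|]\leq(\lambda+b)2^{-k}$, the variables $g^n$ converge weakly in $L^1$ to
\[
g:=\sum_{k\geq1}\xi_kR_k,
\]
and \eqref{eq:gn} shows that $\|g\|_\star\leq\theta(1+2\e^{-K})$. The variable $\xi_k(1-R_k)$ vanishes outside $\{T_k<\infty=T_{k+1}\}$, and these events are disjoint. In view of \eqref{eq:sum}, we have $|f-g|\leq2(\lambda+b)$. Hence $\dist_\star(f)\leq\theta(1+2\e^{-K})$, and it remains to let $K\to\infty$ and $\theta\downarrow\delta(f)$.
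\end{proof}

\subsection{Exact constants in a continuous filtration}

The lower bound in Theorem \ref{th:cont} rests on the following form of the John--Nirenberg inequality, which is proved in Appendix \ref{app:C}.

\begin{lemma}\label{lem:JN}
Let $g\in\BMO$ be a continuous martingale, and let $\Phi:\mathbb R\longrightarrow\mathbb R_+$ be convex and even. Then
\[
\sup_{\sigma\in\T,\ \sigma>0}\big\|\E_\sigma[\Phi(g-g_\sigma)]\big\|_\infty\geq\E\big[\Phi\big(\varepsilon(g)(\ex-1)\big)\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:cont}]
Theorem \ref{th:main} and \eqref{eq:compare} give $\dist_\star(f)=\delta(f)=\varepsilon(f)$. For $u\in L^\infty$ we have $\varepsilon(f-u)=\varepsilon(f)$, so Lemma \ref{lem:JN} with $\Phi(x)=|x|^p$ yields $\dist_p(f)\geq c_p\varepsilon(f)$.

For the converse, we use the variables $g^n$ and $g$ of Subsection \ref{subsec:proof}. Fix $\sigma\in\T$ and $j\geq0$, and let $U:=B^{j,n}_\infty-B^{j,n}_\sigma$ and $m:=\E_\sigma[U]\in[0,1]$. On the event $\{T_j\leq\sigma<T_{j+1}\}\in\F_\sigma$, we have
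\begin{equation}\label{eq:osc}
g^n-\E_\sigma[g^n]=\frac{\xi_j}{\ell}(U-m)+\sum_{k>j}\bigg(\frac{\xi_k}{\ell}B^{k,n}_\infty-\E_\sigma\Big[\frac{\xi_k}{\ell}B^{k,n}_\infty\Big]\bigg).
\end{equation}
We compare the conditional law of $U-m$ with the law of $\ex-1$. If $y\geq-m$, then Lemma \ref{lem:carleson}(ii) and the inequality $m\e^{-m}\leq\e^{-1}$ give
\[
\E_\sigma[(U-m-y)^+]\leq m\,\e^{-m-y}\leq\e^{-1-y}=C_{\ex-1}(y).
\]
If $y<-m$, the left--hand side equals $-y\leq C_{\ex-1}(y)$. By \eqref{eq:call}, it follows that $\E_\sigma[|U-m|^p]\leq c_p^p$. We now apply the conditional Minkowski inequality to \eqref{eq:osc}, and use \eqref{eq:sparse} and \eqref{eq:future}, to obtain
\begin{equation}\label{eq:gnp}
\E_\sigma\big[|g^n-\E_\sigma[g^n]|^p\big]^{1/p}\leq\theta\bigg(c_p+\frac{2\,\Gamma(p+1)^{1/p}}{1-2^{-1/p}}\,\e^{-K/p}\bigg).
\end{equation}
This bound does not depend on $j$ and is trivial on $\{\sigma=\infty\}$, so it holds almost surely. For $H\in\F_\sigma$, the functional $X\longmapsto\E[\one_H|X-\E_\sigma[X]|^p]$ is convex and lower semicontinuous on $L^1$, hence weakly lower semicontinuous. Thus \eqref{eq:gnp} holds for $g$ as well. The martingale $g-g_0$ is continuous and starts at $0$, so the right--hand side of \eqref{eq:gnp} bounds its $\BMO_p$ norm. As $f-g$ and $g_0$ are bounded, it also bounds $\dist_p(f)$. We conclude by letting $K\to\infty$ and $\theta\downarrow\varepsilon(f)$.
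\end{proof}

\subsection{A second description through Hellinger processes}

We return to a general filtration, and we replace the maximal function in \eqref{eq:strong} by a quantity which is additive in time. Let $\mathcal Q$ be the set of probability measures $\Qm$ with a bounded density $Z$ with respect to $\Pm$. The process $Y_t:=\sqrt{Z_t}$ is a bounded supermartingale. In its Doob--Meyer decomposition $Y=M-V$, both parts are square--integrable. The \emph{Hellinger process} $h^\Qm$ of order $1/2$ is a predictable non--decreasing process such that $\ud V=Y_-\ud h^\Qm$, see Jacod and Shiryaev \cite[Theorem IV.1.18]{JS}. By predictable projection,
\begin{equation}\label{eq:hell}
\E^\Qm\big[h^\Qm_\infty-h^\Qm_\tau\big]=\E\bigg[\int_{(\tau,\infty)}Z_{t-}\ud h^\Qm_t\bigg]=\E\bigg[\int_{(\tau,\infty)}Y_{t-}\ud V_t\bigg].
\end{equation}

\begin{theorem}\label{th:hell}
For $f\in\BMO$, let $\eta(f)$ be the infimum of the $\varepsilon>0$ for which there is $C<\infty$ such that
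\begin{equation}\label{eq:eta}
\E^\Qm[|f-f_\tau|]\leq C+\varepsilon\,\E^\Qm\big[h^\Qm_\infty-h^\Qm_\tau\big],\ \text{for all }\Qm\in\mathcal Q\text{ and }\tau\in\T.
\end{equation}
Then $\dist_\star(f)\leq\eta(f)\leq8\dist_\star(f)$.
\end{theorem}

\begin{proof}
Denote by $I$ the quantity \eqref{eq:hell}. Since $\dist_\star(f)=\rho(f)$, it suffices to prove that
\[
I\leq\E[Z^*_\tau]\leq4+8I.
\]
For $x>0$, let $\sigma_x:=\inf\{t\geq\tau,\ Y_t>x\}$. If $t>\tau$ and $Y_{t-}>x$, then $\sigma_x<t$. Moreover $\E_{\sigma_x}[V_\infty-V_{\sigma_x}]\leq Y_{\sigma_x}\leq Y^*_\tau$, where $Y^*_\tau:=(Z_\tau^*)^{1/2}$. Hence
\[
I\leq\int_0^\infty\E\big[\one_{\{\sigma_x<\infty\}}(V_\infty-V_{\sigma_x})\big]\ud x\leq\int_0^\infty\E\big[Y^*_\tau\one_{\{Y^*_\tau>x\}}\big]\ud x=\E[Z^*_\tau].
\]
Conversely, $Y^2$ is a martingale, so It\^o's formula gives $\E[[Y]_\infty-[Y]_\tau]=2I$. We have $[Y]=[M]-2[M,V]+[V]$, and $[M,V]=\int\Delta V\ud M$ is a square--integrable martingale, since $\Delta V$ is predictable and bounded. Thus $\E[[M]_\infty-[M]_\tau]\leq2I$. For $t\geq\tau$, we have $0\leq Y_t\leq Y_\tau+M_t-M_\tau$, and Doob's $L^2$ inequality yields $\E[Z^*_\tau]\leq4(1+2I)$.
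\end{proof}

\section{Applications}\label{sec:4}

We begin with non--homogeneous trees, where Theorem \ref{th:hell} becomes an explicit criterion. Suppose that time is discrete and that each $\F_n$ is generated by a finite partition into atoms of positive probability. This covers the dyadic BMO space of an arbitrary Borel probability measure on a cube. For an $\F_{n+1}$--measurable $U$, we define on each atom $J$ of $\F_n$
\[
\Hc_n[U]:=\min_{s>\max_JU}\bigg\{s-2+\E_n\bigg[\frac1{s-U}\bigg]\bigg\},
\]
and we let $\Hc_{m,n}:=\Hc_m\circ\dots\circ\Hc_{n-1}$ for $m<n$. These operators take the place of $U\longmapsto\log\E_m[\e^U]$.

\begin{corollary}
In this setting, let $f\in\BMO$ and
\[
a(f):=\sup\Big\{a\geq0,\ \sup_{m<n}\big\|\Hc_{m,n}[a|f_n-f_m|]\big\|_\infty<\infty\Big\}.
\]
Then $\dfrac1{4a(f)}\leq\dist_\star(f)\leq\dfrac2{a(f)}$.
\end{corollary}

\begin{proof}
For $q\geq0$ and $s>U$, we have $qU+2\sqrt q\leq sq+(s-U)^{-1}$, with equality when $q=(s-U)^{-2}$. On each atom, $s$ can be chosen so that $\E_n[(s-U)^{-2}]=1$. Therefore $\Hc_n[U]$ is the maximum of $\E_n[qU]-2(1-\E_n[\sqrt q])$ over the $\F_{n+1}$--measurable $q\geq0$ with $\E_n[q]=1$. Now $\Delta h^\Qm_{n+1}=1-\E_n[\sqrt{Z_{n+1}/Z_n}]$ on $\{Z_n>0\}$. By backward induction, for $\F_n$--measurable $U$ and on any atom $J$ of $\F_m$,
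\begin{equation}\label{eq:dp}
\Hc_{m,n}[U]=\max\big\{\E^\Qm\big[U-2(h^\Qm_n-h^\Qm_m)\big],\ \Qm\in\mathcal Q,\ \Qm(J)=1\big\}.
\end{equation}
The maximum is attained at a measure with an $\F_n$--measurable density, and it is non--negative if $U$ is.

For such a measure, $h^\Qm_\infty=h^\Qm_n$, $\Qm$--a.s., and $\E^\Qm[|f_n-f_m|]\leq\E^\Qm[|f-f_m|]$. Hence \eqref{eq:eta} implies $a(f)\geq2/\varepsilon$. Conversely, let $0<a<a(f)$. Taking $U=a|f_n-f_m|$ in \eqref{eq:dp} and letting $n\to\infty$, we obtain \eqref{eq:eta} with $\varepsilon=2/a$ and a fixed $C$, whenever $\tau=m$ and $\Qm$ is carried by an atom of $\F_m$. The general case follows by conditioning $\Qm$ on the atoms of $\F_m$ contained in $\{\lfloor\tau\rfloor=m\}$, which leaves the increments of $h^\Qm$ after $m$ unchanged. Thus $\eta(f)=2/a(f)$, and Theorem \ref{th:hell} applies.
\end{proof}

In regular filtrations we recover the classical theorem, now with the best constants for the dual norm.

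\begin{corollary}
If $\Fil$ is $\gamma$--regular, then $\varepsilon(f)\leq\dist_\star(f)\leq\kappa_\gamma\,\varepsilon(f)$ for every $f\in\BMO$. For every integer $\gamma\geq2$, both constants are optimal in the $\gamma$--adic filtration.
\end{corollary}

\begin{proof}
The inequalities follow from Theorem \ref{th:main} and \eqref{eq:compare}. For $f:=\sum_{n\geq1}\one_{[0,\gamma^{-n})}$, the conditional laws are shifted geometric laws or Dirac masses, and $\varepsilon(f)=1/\log\gamma$. By \eqref{eq:record}, applied to a normalised indicator, $\D_0([0,\gamma^{-n}))\leq1+n(1-1/\gamma)$. Hence $\delta(f)\geq\gamma/(\gamma-1)=\kappa_\gamma\varepsilon(f)$.

For the lower constant, fix $s\in(0,1)$. Let $\chi_i$ equal $1$ if the $i$--th digit is $0$, equal $-1$ if it is $1$, and vanish otherwise. The martingale $W_n:=\prod_{i\leq n}(1+s\chi_i)$ tends to $0$. Put $A_n:=\log\max_{0\leq i\leq n}W_i$ and $f:=A_\infty$. We have $\Delta A\leq s$ and $\Pm_\sigma(A_\infty-A_\sigma>x)\leq\e^{-x}$, so that $\|f\|_\star\leq1+s$ by Lemma \ref{lem:carleson}(i). Optional stopping gives $\Pm(f>x)\geq\e^{-x}/(1+s)$ for $x\geq0$, whence $\varepsilon(f)\geq1$. It remains to let $s\downarrow0$.
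\end{proof}

Our last application has the form of the Helson--Szeg\H o theorem. The conjugates of functions of supremum norm less than $\pi/2$ are replaced by the open unit ball of $\BMO_2$.

\begin{corollary}
Let $\Fil$ be continuous with $\F_0$ trivial, and let $w>0$ be such that $w$ and $1/w$ are integrable. Then
\[
\sup_{\tau\in\T}\big\|\E_\tau[w]\,\E_\tau[1/w]\big\|_\infty<\infty
\]
if and only if $w=\e^{u+g}$ for some $u\in L^\infty$ and some $g$ with $\|g\|_{\BMO_2}<1$.
\end{corollary}

\begin{proof}
Let $f:=\log w$. By Theorem \ref{th:cont}, the second condition means that $f\in\BMO$ and $\varepsilon(f)<1$. In that case $\E_\tau[\e^{|f-f_\tau|}]$ is bounded uniformly in $\tau$, which gives the first condition. Conversely, let $C$ be the supremum in the statement, and assume it is finite. Jensen's inequality gives $\E_\tau[\e^{\pm(f-f_\tau)}]\leq C$, so that $f\in\BMO$. By Lemma \ref{lem:JN} with $\Phi(x)=\e^{|x|}$, we have $\E[\e^{\varepsilon(f)|\ex-1|}]\leq2C$, which forces $\varepsilon(f)<1$.
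\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:depth}}\label{app:A}

(i) On $\{Z_\tau=0\}$ the process $S$ vanishes, and the integral is understood to be $0$. The measure $\ud S$ on $(\tau,\infty)$ is carried by $\{t,\ Z_t=S_t\}$. Indeed, its atoms lie in this set, $S$ is locally constant at any $t$ such that $Z_t\vee Z_{t-}<S_t$, and $Z$ has only countably many jumps. By optional projection,
\[
\E\bigg[Z\int_{(\tau,\infty)}\frac{\ud S_t}{S_t}\bigg]=\E\bigg[\int_{(\tau,\infty)}Z_t\frac{\ud S_t}{S_t}\bigg]=\E[Z^*_\tau-Z_\tau].
\]

(ii) We may assume that $q>0$. Let $0<r<q$, $H:=\{\Pm_\tau(G)>r\}$ and $Z:=\one_{G\cap H}/\Pm_\tau(G)$. Then $Z_\tau=\one_H$ and $Z^*_\tau\leq\one_H/r$, while $\Pm(Z^*_\tau>x)\leq\Pm(H)\min\{1,1/x\}$ by Doob's inequality. Hence $\E[Z^*_\tau]\leq\E[Z](1+\log(1/r))$. We normalise $Z$ and let $r\uparrow q$.

(iii) Let $Z\in L^\infty_+$ have mean $1$ and vanish outside $G$. We have $S_t\leq\gamma S_{t-}$ for $t>\tau$. By the concavity of $x\longmapsto1-\e^{-x}$, we have $1-1/r\geq\kappa_\gamma^{-1}\log r$ for $r\in[1,\gamma]$. Since also $\kappa_\gamma\geq1$, we get on $\{Z>0\}$
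\[
\int_{(\tau,\infty)}\frac{\ud S_t}{S_t}\geq\kappa_\gamma^{-1}\log\frac{Z_\tau^*}{Z_\tau}\geq\kappa_\gamma^{-1}\log\frac{Z}{Z_\tau}.
\]
Jensen's inequality under the measure $Z\,\ud\Pm$ gives $\E[Z\log(Z/Z_\tau)]\geq-\log\E[Z_\tau\one_G]\geq\log(1/q)$. We conclude by (i). \qed

\section{Proof of Lemma \ref{lem:carleson}}\label{app:B}

(i) With $\sigma_x:=\inf\{t\geq0,\ |N_t|>x\}$, we have $\{\sigma_x<\infty\}=\{N^*>x\}$ and
\[
\E\bigg[\int_{[0,\infty]}|N_t|\ud A_t\bigg]\leq\int_0^\infty\E\big[\one_{\{\sigma_x<\infty\}}(A_\infty-A_{\sigma_x-})\big]\ud x\leq\E[N^*].
\]
The second assertion follows from $\E[NA_\infty]=\E[\int_{[0,\infty]}N_t\ud A_t]$.

(ii) Replacing $A_t$ by $A_t-A_{t\wedge\sigma}$ if necessary, we may assume that $U=A_\infty-A_{\sigma-}$. Let $\nu:=\inf\{t\geq\sigma,\ A_t-A_{\sigma-}>x\}$. The event $\{U>x\}$ contains $\{\nu<\infty\}$, so it belongs to $\F_\nu$. Moreover, $(U-x)^+\leq\one_{\{U>x\}}(A_\infty-A_{\nu-})$. For $H\in\F_\sigma$, the Lipschitz function $\varphi(x):=\E[\one_H(U-x)^+]$ therefore satisfies
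\[
\varphi(x)\leq\Pm(H\cap\{U>x\})=-\varphi'(x),\ \text{for almost every }x>0.
\]
Hence $\varphi(x)\leq\varphi(0)\e^{-x}$, as required.

(iii) Take $0=t_0<\dots<t_m$ and $\sigma_j:=\tau+t_j$. Let $J$ be the first index at which $Z_{\sigma_j}$ is maximal, and set
\[
B_t:=\sum_{j=0}^m\Pm_{\sigma_j}(J=j)\,\one_{\{\sigma_j\leq t\}}.
\]
If $\sigma\in\T$ and $H\in\F_\sigma$, then $H\cap\{\sigma\leq\sigma_j\}\in\F_{\sigma_j}$. Thus $\E[\one_H(B_\infty-B_{\sigma-})]=\Pm(H\cap\{\sigma\leq\sigma_J\})\leq\Pm(H)$, and $B\in\A_\tau$. Furthermore $\E[ZB_\infty]=\E[\max_jZ_{\sigma_j}]$, which increases to $\E[Z^*_\tau]$ as the $t_j$ exhaust the non--negative rationals. \qed

\section{Proof of Lemma \ref{lem:JN}}\label{app:C}

We may assume that $\varepsilon(g)>0$. Fix $\beta>\alpha>1/\varepsilon(g)$ and $R>0$. By the definition of $\varepsilon(g)$, there are arbitrarily large $\lambda$ for which one can find $\tau\in\T$ and a non--null $H\in\F_\tau$ with $\Pm(|g-g_\tau|>\lambda\,|\,H)>\e^{-\alpha\lambda}$. As $\Phi$ is even, we may replace $g$ by $-g$ if necessary, so that the function
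\[
\pi(s):=\Pm\Big(\sup_{t\geq\tau}(g_t-g_\tau)>s\,\Big|\,H\Big)
\]
satisfies $\pi(\lambda)\geq\e^{-\alpha\lambda}/2$. The function $\psi(s):=\e^{\beta s}\pi(s)$ is lower semicontinuous, so it attains its minimum over $[1,\lambda]$ at some $s_0$, and $\psi(s_0)\leq\e^\beta$. On $[\lambda-R,\lambda]$, we have $\psi\geq\e^{(\beta-\alpha)\lambda-\beta R}/2$. If $\lambda$ was chosen large enough, it follows that $s_0<\lambda-R$, and thus
\[
\pi(s_0+x)\geq\e^{-\beta x}\pi(s_0)>0,\qquad0\leq x\leq R.
\]
Let $\sigma:=\inf\{t\geq\tau,\ g_t-g_\tau>s_0\}$ and $G:=H\cap\{\sigma<\infty\}\in\F_\sigma$. By continuity, $\sigma>0$, and $g_\sigma-g_\tau=s_0$ on $G$. Under $\Pm':=\Pm(\cdot\,|\,G)$, the process $M_t:=g_{\sigma+t}-g_\sigma$ is a uniformly integrable martingale starting at $0$, and $\Pm'(\sup M>x)\geq\e^{-\beta x}$ for $0\leq x\leq R$.

We now use the classical comparison between a martingale and its maximum, as in Blackwell and Dubins \cite{BD}. If $x:=y+1/\beta$ belongs to $[0,R]$, optional stopping gives, under $\Pm'$,
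\[
C_{M_\infty}(y)\geq\E'\big[(M_\infty-y)\one_{\{\sup M>x\}}\big]\geq(x-y)\,\e^{-\beta x}=\frac1\beta\,\e^{-1-\beta y}=C_V(y),
\]
where $V:=(\ex-1)/\beta$. For $y\leq-1/\beta$, we also have $C_{M_\infty}(y)\geq-y=C_V(y)$. By \eqref{eq:call}, the supremum in the statement is at least
\[
\E'[\Phi(M_\infty)]\geq\Phi(0)+\int_{(-\infty,R-1/\beta]}\big(C_V(y)-(-y)^+\big)\Phi''(\ud y).
\]
Letting $R\to\infty$, we see that it is at least $\E[\Phi((\ex-1)/\beta)]$. Finally, we let $\beta\downarrow1/\varepsilon(g)$ and apply Fatou's lemma. \qed

\end{document}
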